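\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Infinite rate branching on the real line]{Infinite rate mutually catalytic and symbiotic branching on the real line}
\author{Claude}
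\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the symbiotic branching equation on the real line with branching rate $\gamma$ and noise correlation $\varrho$. The case $\varrho=0$ is mutually catalytic branching. We show that the solutions converge as $\gamma\to\infty$ for every $\varrho\in(-1,1]$. This was known only for negative $\varrho$. For $|\varrho|<1$, we characterize the limit by a martingale problem and compute its one-point marginals.

The paths of the limit undergo a phase transition at $\varrho=0$. For $\varrho\le0$, they are continuous and the convergence holds in path space. For $0<\varrho<1$, the limit is driven by purely discontinuous martingales and each jump creates an atom. We deduce that clusters grow diffusively. For $\varrho\le0$, we also show that populations started on complementary half-lines are separated at all times by a single continuous interface.
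\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

The mutually catalytic branching model of Dawson and Perkins \cite{DP} describes two migrating populations, each of which branches at a rate proportional to the local density of the other. Etheridge and Fleischmann \cite{EF} allowed the two branching mechanisms to be correlated and named the resulting model symbiotic branching. On the real line, the pair of densities $Y=Y^\gamma=(Y_1,Y_2)$ is a nonnegative solution of
\begin{equation}\label{spde}
\partial_tY_{i,t}(x)=\tfrac12\Delta Y_{i,t}(x)+\sqrt{\gamma Y_{1,t}(x)Y_{2,t}(x)}\,\dot W_i(t,x),\qquad i=1,2.
\end{equation}
Here $\gamma>0$, and $\dot W_1,\dot W_2$ are space--time white noises with correlation $\varrho\in[-1,1]$. The mutually catalytic model is the case $\varrho=0$.

By Lemma 8 of \cite{EF}, for every $T>0$,
\begin{equation}\label{scaling}
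\bigl(Y^\gamma_{Tt}(\sqrt T\,x)\bigr)_{t\ge0,\,x\in\R}\quad\text{solves \eqref{spde} with rate }\gamma\sqrt T.
\end{equation}
Hence the large-scale picture of the clusters formed by the two types is the limit of $Y^\gamma$ as $\gamma\to\infty$, provided that this limit exists. Constructing it for $\varrho=0$ is the problem that motivated Klenke and Mytnik \cite{KM1}. Their main theorem solves the analogous problem for a single colony: the finite-dimensional distributions converge to those of a jump process whose transition kernels are harmonic measures of the quadrant. This was extended to countable site spaces in \cite{KM2,KO}, and to all $\varrho\in(-1,1)$ on the lattice by D\"oring and Mytnik \cite{DM}.

On the real line, the known results concern negative correlations; see the survey \cite{BO}. The case $\varrho=-1$ is due to Tribe \cite{Tr} and to Hammer, Ortgiese and V\"ollering \cite{HOV}. For $-1<\varrho<0$, Blath, Hammer and Ortgiese \cite{BHO} proved convergence in the Meyer--Zheng topology, that is, the topology of convergence in Lebesgue measure in time. They obtained convergence in the space of continuous paths for $\varrho<-1/\sqrt2$ and Heaviside initial states, and they expected it for a larger range of parameters. For $\varrho<0$ and ordered initial states, Hammer and Ortgiese \cite{HO} showed that the types meet in a single point at each fixed time. They left open whether this holds at all times simultaneously.

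These arguments need second moments that stay bounded as $\gamma\to\infty$. The critical moment is
\[
p^*=\frac{\pi}{\arccos(-\varrho)}
\]
(see \cite{BDE}), so they stop at $\varrho=0$. To our knowledge, the limit has not been constructed for any $\varrho\in[0,1)$, and in particular not for the model asked about in \cite{KM1}. In this paper, we construct it and we determine exactly when the convergence holds in path space.

\subsection{Results}

Unless stated otherwise, $\varrho\in(-1,1)$. Put $\varrho_{11}=\varrho_{22}=1$ and $\varrho_{12}=\varrho_{21}=\varrho$. Let $B$ be a planar Brownian motion with covariance matrix $(\varrho_{ij})$, let $\tau$ be its exit time from $(0,\infty)^2$, and let
\[
Q_z=\Pp_z[B_\tau\in\cdot\,],\qquad z\in[0,\infty)^2.
\]
This is a probability measure on $E=[0,\infty)^2\setminus(0,\infty)^2$. We write $|z|=|z_1|+|z_2|$. The heat kernel of $\frac12\Delta$ is $p_t$ and its semigroup is $S_t$.

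Let $e_\lambda(x)=e^{\lambda|x|}$. Denote by $\cM$ the space of measures $\mu$ on $\R$ with $\la\mu,e_{-\lambda}\ra<\infty$ for all $\lambda>0$. It is a Polish space under weak convergence of all the measures $e_{-\lambda}\mu$. Let $\cB\subset\cM$ consist of the nonnegative measurable functions that are $O(e_\lambda)$ for all $\lambda>0$. Let $\cC$ be the set of pairs of nonnegative continuous functions with compact support. For $y\in\cM^2$ and $\lambda\in\R$, put $\|y\|_\lambda=\la y_1+y_2,e_\lambda\ra$. The self-duality function of \cite{My,EF} is
\[
H(y,\tilde y)=\exp\la y\diamond\tilde y\ra,
\]
where
\[
\la y\diamond\tilde y\ra=-\sqrt{1-\varrho}\,\la y_1+y_2,\tilde y_1+\tilde y_2\ra+i\sqrt{1+\varrho}\,\la y_1-y_2,\tilde y_1-\tilde y_2\ra .
\]

\begin{theorem}[Infinite rate limit]\label{T1}
Let $\varrho\in(-1,1)$. There is a Markov process $X$ on $\cM^2$, with transition kernels that are weakly continuous in the initial state, such that the following hold.
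\begin{enumerate}
\item[(i)] If $Y^\gamma_0=y^\gamma\in\cB^2$ and $y^\gamma\to y$ in $\cM^2$ as $\gamma\to\infty$, then the finite-dimensional distributions of $Y^\gamma$ converge to those of $X$ started at $y$.
\item[(ii)] There is $c=c(\varrho)>0$ such that for $y\in\cB^2$, $\tilde y\in\cC$, $t>0$ and $\gamma\ge1$,
\[
\bigl|\E_y[H(Y^\gamma_t,\tilde y)]-\E_y[H(X_t,\tilde y)]\bigr|\le C\gamma^{-c}.
\]
Here $C$ depends only on $\varrho$, $t$ and upper bounds for $\|y\|_{-1}$ and $\|\tilde y\|_1$.
\end{enumerate}
\end{theorem}

The densities converge as well. Their marginals are harmonic measures, as for one colony.

\begin{theorem}[Densities and $L^q$-convergence]\label{T2}
Assume the setting of Theorem \ref{T1}(i).
\begin{enumerate}
\item[(i)] For each $t>0$, $X_t$ almost surely has a density. It can be chosen so that $X_t(x)$ has distribution $Q_{S_ty(x)}$ for every $x\in\R$. In particular, $X_{1,t}(x)X_{2,t}(x)=0$ almost surely.
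\item[(ii)] Let $1\le q<p^*$, $t_1,\dots,t_n>0$ and $x_1,\dots,x_n\in\R$. The functions $Y^\gamma_{t_j}\in L^q_{\rm loc}$ and the values $Y^\gamma_{t_j}(x_j)$ converge jointly in distribution to $X_{t_j}$ and $X_{t_j}(x_j)$. The $q$th moments of these values converge too.
\item[(iii)] $X$ is self-dual: $\E_y[H(X_t,\tilde y)]=\E_{\tilde y}[H(y,X_t)]$ for $y\in\cB^2$ and $\tilde y\in\cC$.
\end{enumerate}
\end{theorem}

Next, we characterize $X$ without reference to $Y^\gamma$. Since branching may consume a positive amount of quadratic variation in no time, we let the heat flow run on a clock $\theta$ that can stand still.

\begin{definition}\label{D}
Let $y\in\cM^2$. A solution of the martingale problem $\mathrm{MP}(y)$ is a continuous adapted process $(\theta,Z,L)$ in $[0,\infty)\times\cM^2\times\cM$, started at $(0,y,0)$, with two properties. First, $\theta$ and $L$ are nondecreasing and $\theta(\infty)=\infty$. Second, for $\phi\in C_c^2(\R)$, the processes
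\[
M_{i,s}(\phi)=\la Z_{i,s},\phi\ra-\la y_i,\phi\ra-\frac12\int_0^s\la Z_{i,u},\phi''\ra\,d\theta(u)
\]
are local martingales with $[M_i(\phi),M_j(\psi)]_s=\varrho_{ij}\la L_s,\phi\psi\ra$. The solution is called \emph{segregated} if, for every $s$,
\[
O^\delta_s:=\int_0^s\la S_\delta Z_{1,u}\,S_\delta Z_{2,u},e_{-2}\ra\,d\theta(u)\longrightarrow0\quad\text{in probability as }\delta\downarrow0 .
\]
We write $a(t)=\inf\{s:\theta(s)>t\}$.
\end{definition}

For $\theta(s)=s$, this is essentially the martingale problem of \cite{BHO}, with local martingales and a different form of the segregation condition.

\begin{theorem}[Martingale problem]\label{T3}
Let $y\in\cM^2$ have no atoms. Then $\mathrm{MP}(y)$ has a segregated solution. For every segregated solution, $(Z_{a(t)})_{t\ge0}$ is a c\`adl\`ag version of $X$ started at $y$.
\end{theorem}

From now on, $X$ denotes this version whenever $y$ has no atoms.

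\begin{theorem}[Continuity and jumps]\label{T4}
In the setting of Theorem \ref{T1}(i), assume that $y$ has no atoms. Then $Y^\gamma$ converges to $X$ in distribution in the Meyer--Zheng topology. Almost surely, for all $t>0$, $X_{t-}$ has no atoms, and $X$ jumps at time $t$ if and only if $X_t$ has an atom.
\begin{enumerate}
\item[(i)] If $\varrho\le0$, then $X$ is continuous and $Y^\gamma$ converges to $X$ in distribution in $C([0,\infty),\cM^2)$. In Theorem \ref{T3}, one can take $\theta(s)=s$.
\item[(ii)] If $\varrho>0$, then for $\phi\in C_c^2(\R)$ the martingales
$\la X_{i,t},\phi\ra-\frac12\int_0^t\la X_{i,u},\phi''\ra\,du$
are purely discontinuous. If also $y_1\ne0$ and $y_2\ne0$, then almost surely $X$ jumps in every interval $(0,t]$. In particular, $Y^\gamma$ does not converge in the Skorohod $J_1$-topology.
\end{enumerate}
\end{theorem}

For $\varrho<0$, the Meyer--Zheng convergence identifies $X$ with the process of \cite{BHO}.

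The threshold in Theorem \ref{T4} has a heuristic explanation. During a jump, the two types build up an atom at a common site, and the pair of its masses makes a Brownian excursion into the quadrant, starting from the vertex. A planar Brownian path contains such excursions exactly when the opening angle, here $\arccos(-\varrho)$, exceeds $\pi/2$. This is the theorem on cone points of Burdzy and of Shimura, completed by Le Gall and Meyre \cite{LM}.

We can now describe the cluster growth. We call $(\ind_{(-\infty,0]},\ind_{[0,\infty)})$ the Heaviside state.

\begin{corollary}[Cluster growth]\label{C}
Fix $\gamma>0$, and let $Y_0^\gamma=y$ be the Heaviside state or a constant $z\in(0,\infty)^2$. As $T\to\infty$, the process in \eqref{scaling} converges to $X$ in the sense of Theorems \ref{T1}, \ref{T2} and \ref{T4}. If $y\equiv z$ and $t>0$, then $X_t(x)$ has distribution $Q_z$, the map $x\mapsto X_t(x)$ is continuous in $L^1(\Pp)$, and $R^{-1}\int_0^RX_t(x)\,dx\to z$ in probability as $R\to\infty$.
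\end{corollary}

Thus one type prevails on scales below $\sqrt T$, while both types appear on large multiples of $\sqrt T$. To describe a single interface, put
\[
I^1_t=\sup\supp X_{1,t},\qquad I^2_t=\inf\supp X_{2,t},
\]
with values in $[-\infty,\infty]$.

\begin{theorem}[The interface]\label{T5}
Let $y\ne0$ have no atoms.
\begin{enumerate}
\item[(i)] If $\varrho\le0$, then almost surely $\supp(X_{1,t}+X_{2,t})=\R$ for all $t>0$.
\item[(ii)] Assume $y_1((0,\infty))=y_2((-\infty,0))=0$. Almost surely, $I^1_t\le I^2_t$ for all $t$. For each $t>0$, almost surely $I^1_t=I^2_t=:I_t$, and with $(u,v)=S_ty(x)$,
\begin{equation}\label{law}
\Pp[I_t\le x]=\frac{\arg\bigl(u-\varrho v+i\sqrt{1-\varrho^2}\,v\bigr)}{\arccos(-\varrho)}.
\end{equation}
\item[(iii)] If $\varrho\le0$ in (ii), then almost surely $I^1_t=I^2_t$ for all $t>0$, and $I$ is continuous on $(0,\infty)$. For the Heaviside state, $I$ is real valued and continuous on $[0,\infty)$.
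\end{enumerate}
\end{theorem}

For $\varrho=0$ and the Heaviside state, \eqref{law} reads
\[
\Pp[I_t\le x\sqrt t\,]=\frac2\pi\arctan\frac{\Phi(x)}{\Phi(-x)},
\]
where $\Phi$ is the standard normal distribution function. Klenke and Oeler \cite{KO} found the corresponding formula on $\mathbb Z$. For $\varrho<0$, the statements on $I^1$ and $I^2$ in (ii) are due to \cite{HO}, and (iii) answers the question left open there for atomless initial states.

Finally, the limit degenerates at $\varrho=1$. Uniqueness for \eqref{spde} in this case is proved in \cite{AM}, but we do not need it. Together with \cite{HOV}, the next result completes the range $[-1,1]$.

\begin{proposition}\label{P1}
Let $\varrho=1$, $Y^\gamma_0=y\in\cB^2$ and $f_t=S_t(y_1-y_2)$. For each $t>0$, we have $Y^\gamma_t\to(f_t^+,f_t^-)$ in $L^1_{\rm loc}$ in probability.
\end{proposition}

\begin{remark}
We do not know whether parts (i) and (iii) of Theorem \ref{T5} hold for $\varrho>0$. We also do not identify the intensity of the jumps or the best exponent $c$ in Theorem \ref{T1}.
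\end{remark}

\subsection{Organization of the paper}

Section \ref{S2} shows that the types segregate locally, with estimates that use no second moments. In Section \ref{S3}, we compare two different branching rates by the self-duality. The main step is to average over small shifts in space and time, which makes the error term factorize. This proves Theorems \ref{T1} and \ref{T2}. Section \ref{S4} treats the martingale problem by a random time change, in the spirit of Kurtz \cite{Ku}. Section \ref{S5} studies the intervals on which the clock stands still and proves Theorem \ref{T4}. Section \ref{S6} is about clusters and the interface.

\section{The finite $\gamma$ process}\label{S2}

Throughout, $C$ and $c$ are positive constants that may change from line to line and never depend on $\gamma\ge1$. The exponent $c$ depends only on $\varrho$.

\subsection{Preliminaries}

We use the following facts from \cite{EF}; see Theorem 4 and Proposition 5 there. For $y\in\cB^2$, equation \eqref{spde} has a solution, which for $\varrho<1$ is unique in law and Markov. It is jointly continuous for $t>0$, and $e_{-\lambda}Y$ is bounded on $[t_0,t_1]\times\R$ for all $\lambda>0$ and $0<t_0<t_1$. If $y$ is continuous, both statements hold up to time $0$. If $y\in\cC$, the second one holds for all $\lambda\in\R$. With
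\[
\Lambda(dt,dx)=\gamma Y_{1,t}(x)Y_{2,t}(x)\,dt\,dx,\qquad\Lambda_t=\Lambda([0,t]\times\cdot\,),
\]
the process $(t,Y_t,\Lambda_t)$ solves $\mathrm{MP}(y)$. For $|\varrho|<1$, the self-duality reads
\begin{equation}\label{dual}
\E_y[H(Y^\gamma_t,\tilde y)]=\E_{\tilde y}[H(y,Y^\gamma_t)],\qquad y\in\cB^2,\ \tilde y\in\cC .
\end{equation}

Call a continuous local martingale $m$ in $[0,\infty)^2$ a \emph{quadrant martingale with clock $A$} if $[m_i,m_j]=\varrho_{ij}A$. Then $m=B_A$ for a Brownian motion $B$ as above, started at $m_0$. Moreover, $A\le\tau$, since $B$ leaves the closed quadrant immediately after $\tau$. This observation has been used in \cite{DP,KM1,BDE}. By the Green function representation \cite{EF}, for $T>0$ and $x\in\R$,
\begin{equation}\label{m}
m_s=S_{T-s}Y_s(x),\quad 0\le s\le T,\qquad A_s=\int_0^s\!\!\int p_{T-u}(\xi-x)^2\,\Lambda(du,d\xi),
\end{equation}
is a quadrant martingale together with its clock. The same holds for $\la Y_s,S_{T-s}\phi\ra$, $\phi\ge0$, with $(S_{T-u}\phi)^2$ in the integral. Both are true martingales.

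\begin{lemma}\label{Lq}
For $1\le q<p^*$ and all sufficiently small $\alpha>0$,
\[
\E_z\Bigl[\tau^{q/2}+\sup_{u\le\tau}|B_u-z|^q\Bigr]\le C(z_1\wedge z_2)^\alpha|z|^{q-\alpha},\qquad z\in[0,\infty)^2.
\]
\end{lemma}

\begin{proof}
The map
\begin{equation}\label{lin}
z\mapsto(1-\varrho^2)^{-1/2}(z_1-\varrho z_2)+iz_2
\end{equation}
turns $B$ into a standard Brownian motion and the quadrant into a cone of angle $\pi/p^*$. The exit time of such a cone has a finite moment of order $q'/2$ for each $q'<p^*$ \cite{Bu}. By scaling and monotonicity in $z$, we get $\E_z[\tau^{q'/2}]\le C|z|^{q'}$. Looking only at the smaller coordinate gives $\E_z[\tau^{1/4}]\le C(z_1\wedge z_2)^{1/2}$. Now choose $q'\in(q,p^*)$, interpolate by H\"older's inequality, and use the Burkholder--Davis--Gundy inequality.
\end{proof}

In what follows, either $y\in\cB^2$ and $\lambda<0$, or $y\in\cC$ and $\lambda\in\R$.

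\begin{lemma}\label{Lmom}
For $1\le q<p^*$ and $T>0$,
\[
\E\Bigl[\sup_{t\le T}\|Y_t\|_\lambda^q+\la\Lambda_T,e_{2\lambda}\ra^{q/2}\Bigr]\le C\|y\|_\lambda^q,\qquad
\E\bigl[|Y_T(x)|^q+A_T^{q/2}\bigr]\le C|S_Ty(x)|^q .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lq} to $\la Y_s,S_{T-s}e_\lambda\ra$ and to \eqref{m}. Note that $S_ue_\lambda/e_\lambda$ is bounded above and away from zero for $u\le T$.
\end{proof}

We will need It\^o's formula for bilinear functionals whose kernel has a kink on the diagonal.

\begin{lemma}\label{Lito}
Let $K_s(\xi,\zeta)$, $0\le s\le s_0$, be continuous and $C^1$ in $s$. Assume that, in the sense of distributions,
\[
\bigl(\partial_s+\tfrac12\partial_\xi^2+\tfrac12\partial_\zeta^2\bigr)K_s=G_s+g_s(\xi)\,\delta_0(\xi-\zeta)
\]
with continuous $G$ and $g$. Assume also that $K$, $\partial_sK$, $G$ and $g$ decay exponentially in the space variables, uniformly in $s$. Then
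\[
\la Y_{1,s}\otimes Y_{2,s},K_s\ra-\int_0^s\la Y_{1,u}\otimes Y_{2,u},G_u\ra\,du-\int_0^s\!\!\int\Bigl(\varrho K_u(\xi,\xi)+\frac{g_u(\xi)}{\gamma}\Bigr)\Lambda(du,d\xi)
\]
is a continuous local martingale.
\end{lemma}

\begin{proof}
Apply the product rule to $S_\delta Y_{1,s}(\xi)\,S_\delta Y_{2,s}(\zeta)$ on $[s_1,s_0]$, where $s_1>0$, and integrate against $K_s$. The singular term contributes the drift $\la S_\delta Y_{1,s}S_\delta Y_{2,s},g_s\ra$, which tends to $\la Y_{1,s}Y_{2,s},g_s\ra$ as $\delta\downarrow0$. The other drift terms converge by dominated convergence. So do the stochastic integrals, because $\Lambda_{s_0}\in\cM$. Finally, let $s_1\downarrow0$.
\end{proof}

\subsection{Local segregation}

Fix $0<t_0<t_1$ and put $b(x)=\|y\|_\lambda e_{-\lambda}(x)$. Then $|S_ty(x)|\le Cb(x)$ for $t$ in any compact subset of $(0,\infty)$. In this subsection, constants depend only on $\varrho,\lambda,t_0,t_1$.

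For $T>0$, $x\in\R$ and $s<T$, define
\[
D^\pm_s=\frac1{T-s}\iint(\xi-\zeta)^\pm\,p_{T-s}(\xi-x)\,p_{T-s}(\zeta-x)\,Y_{1,s}(\xi)Y_{2,s}(\zeta)\,d\xi\,d\zeta .
\]
The kernels describe two Brownian particles that are killed when they meet. Such pairs also give the mixed second moments for $\varrho<0$ \cite{HO}. What matters here is that the kernels vanish on the diagonal, so that $\varrho$ drops out of Lemma \ref{Lito}. Indeed,
\[
r^{-1}(\xi-\zeta)\,p_r(\xi-x)p_r(\zeta-x)=p_r(\xi-x)p_r'(\zeta-x)-p_r'(\xi-x)p_r(\zeta-x)
\]
solves the heat equation. Hence the lemma applies with $G=0$ and $g_s(\xi)=(T-s)^{-1}p_{T-s}(\xi-x)^2$. It shows that
\[
D_s^\pm-\int_0^s\frac{dA_u}{\gamma(T-u)}
\]
is a local martingale, with $A$ from \eqref{m}. Lenglart's inequality (\cite{RY}, Proposition IV.4.7) and Lemma \ref{Lmom} yield, for $0<r<T$,
\begin{equation}\label{leng}
\E\Bigl[\sqrt{D^\pm_{T-r}}\Bigr]\le3\sqrt{D_0^\pm}+C(\gamma r)^{-1/2}|S_Ty(x)| .
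\end{equation}

\begin{proposition}\label{Pmod}
Let $t,t'\in[t_0,t_1]$, $\delta\ge0$ and $|t-t'|+|x-x'|^2+\delta\le h\le1$. Then
\begin{equation}\label{mod}
\E\bigl[|S_\delta Y_{t'}(x')-Y_t(x)|\bigr]\le C(h+1/\gamma)^c\,b(x).
\end{equation}
Moreover, the $L^1$-Wasserstein distance between the law of $Y_t(x)$ and $Q_{S_ty(x)}$ is at most $C\gamma^{-c}b(x)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $T\in[t_0,t_1+1]$ and $0<r\le t_0/2$, and put
\[
\eps=\sqrt r+\frac1{\gamma\sqrt r},\qquad z=S_rY_{T-r}(x).
\]
We claim that
\begin{equation}\label{sep}
\E[\sqrt{z_1z_2}\,]\le C\eps^c\,b(x).
\end{equation}
We may assume that $\eps\le1$. Fix $q\in(1,p^*)$ and put $V=(S_r(Y_{1,T-r}^q)(x))^{1/q}$. By Lemma \ref{Lmom}, we have $\E[V^q]\le CS_r(b^q)(x)\le Cb(x)^q$.

Write $z_1z_2$ as a double integral and split it according to whether $|\xi-\zeta|>\ell$. An interval of length $2\ell$ has mass at most $\ell/\sqrt r$ under $p_r$. Thus H\"older's inequality in $\xi$ gives
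\[
z_1z_2\le\frac r\ell\,(D^+_{T-r}+D^-_{T-r})+\Bigl(\frac{\ell}{\sqrt r}\Bigr)^{1-1/q}Vz_2 .
\]
Also, $D_0^\pm\le C|S_{2T}y(x)|^2\le Cb(x)^2$. With $\ell=\sqrt{r\eps}$, we infer from \eqref{leng} that
\[
\E[\sqrt{z_1z_2}\,]\le C\Bigl(\eps^{-1/4}\bigl(r^{1/4}+(\gamma\sqrt r)^{-1/2}\bigr)+\eps^{(1-1/q)/4}\Bigr)b(x).
\]
This implies \eqref{sep}.

\emph{Step 2.} Represent the martingale \eqref{m} as $B_A$, so that $z=B_{A_{T-r}}$. By the strong Markov property, Lemma \ref{Lq}, H\"older's inequality and \eqref{sep},
\begin{equation}\label{still}
\E\Bigl[\sup_{A_{T-r}\le u\le\tau}|B_u-z|\Bigr]\le C\,\E[z_1\wedge z_2]^\alpha\,\E[|z|]^{1-\alpha}\le C\eps^c\,b(x).
\end{equation}
This controls both $B_\tau-z$ and $S_{T-s}Y_s(x)-z$ for $s\in[T-r,T]$. As $B_\tau$ has law $Q_{S_Ty(x)}$, the choice $T=t$, $r=1/\gamma$ proves the last assertion for large $\gamma$. For bounded $\gamma$, it follows from the first moments.

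\emph{Step 3.} In \eqref{mod}, we may assume that $h\ge1/\gamma$ and that $h$ is small. Put $s=t\wedge t'-\sqrt h$, $r=t-s$ and $r'=t'+\delta-s$. Then $r,r'\in[\sqrt h,2\sqrt h]$ and $|r-r'|\le h$. By \eqref{still}, $Y_t(x)$ is within $Ch^cb(x)$ of $S_rY_s(x)$ in $L^1(\Pp)$, and $S_\delta Y_{t'}(x')$ is within the same distance of $S_{r'}Y_s(x')$. Finally,
\[
\E\bigl[|S_rY_s(x)-S_{r'}Y_s(x')|\bigr]\le C\int|p_r(\xi-x)-p_{r'}(\xi-x')|\,b(\xi)\,d\xi\le Ch^{1/4}b(x).\qedhere
\]
\end{proof}

\section{Convergence as $\gamma\to\infty$: Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

\subsection{An approximate duality}

Let $(\theta,Z,L)$ solve $\mathrm{MP}(y)$ for some $y\in\cM^2$, and put $Y_t=Z_{a(t)}$. By a cutoff, Definition \ref{D} extends to test functions that decay exponentially along with their first two derivatives. Let $\tilde Y$ be an independent solution of \eqref{spde} with rate $\tilde\gamma$ and initial state $\tilde y\in\cC$. Put
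\[
\Gamma_s=\sup_{u\le s}\|Z_u\|_{-1}+\la L_s,e_{-2}\ra^{1/2},\qquad
\tilde\Gamma_r=\sup_{u\le r}\|\tilde Y_u\|_{1}+\la\tilde\Lambda_r,e_{2}\ra^{1/2},
\]
and
\[
\tilde O^\delta_r=\int_0^r\la S_\delta\tilde Y_{1,u}\,S_\delta\tilde Y_{2,u},e_2\ra\,du .
\]
A superscript $v$ denotes the shift $\tilde y^v=\tilde y(\cdot-v)$. For given $t$ and $h$, we write $\operatorname{Av}$ for the average over $(u,v)\in[t,t+h]\times[0,\sqrt h]$.

\begin{lemma}\label{Ldual}
Let $t,K,\eta>0$ and $h,\delta\in(0,1]$, and put $T=t+h$. With an absolute constant $C$,
\begin{align*}
&\bigl|\operatorname{Av}\bigl(\E[H(Y_u,S_\delta\tilde y^v)]-\E[H(y,S_\delta\tilde Y^v_u)]\bigr)\bigr|\\
&\qquad\le3\Pp\bigl[\Gamma_{a(T)}\ge K\text{ or }O^\delta_{a(T)}\ge\eta\bigr]
+3\Pp\bigl[\tilde\Gamma_T\ge K\text{ or }\tilde O^\delta_T\ge\eta\bigr]+CK^2\eta h^{-3/2}.
\end{align*}
\end{lemma}

\begin{proof}
We follow the usual proof of a duality (\cite{EK}, Lemma 4.4.10), with smoothing as in \cite{My,BHO}, but we kill both processes. Let $\sigma$ be the first time at which $\Gamma\ge K$ or $O^\delta\ge\eta$, and define $\tilde\sigma$ in the same way. In this proof only, put $a(0)=0$ and $Y_0=y$. For fixed $v$, write $\phi_r=S_\delta\tilde Y^v_r$ and
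\begin{align*}
f(s,r)&=\E\bigl[H(Y_s,\phi_r);\ a(s)<\sigma,\ r<\tilde\sigma\bigr],\\
g(s,r)&=\E\bigl[H(Y_s,\phi_r)\,\la Y_s\diamond\tfrac12\phi_r''\ra;\ a(s)<\sigma,\ r<\tilde\sigma\bigr].
\end{align*}
For a test function $\phi$, It\^o's formula shows that
\[
H(Z_s,\phi)-\int_0^sH(Z_u,\phi)\Bigl(\la Z_u\diamond\tfrac12\phi''\ra\,d\theta(u)+4(1-\varrho^2)\,d\la L_u,\phi_1\phi_2\ra\Bigr)
\]
is a local martingale. Condition on $\tilde Y$ and take $\phi=\phi_r$. On $\{r<\tilde\sigma\}$, this function and its derivatives are bounded by $C_\delta Ke_{-1}$, so the local martingale stopped at $\sigma$ is bounded in $L^2$. Since $|H|\le1$, we obtain for $0\le s\le s'$,
\begin{equation}\label{ds}
\Bigl|f(s',r)-f(s,r)-\int_s^{s'}g(u,r)\,du\Bigr|\le\Pp[a(s)<\sigma\le a(s')]+4\E\bigl[\la L_\sigma,\phi_{1,r}\phi_{2,r}\ra;\ r<\tilde\sigma\bigr].
\end{equation}
The symmetric estimate holds in the variable $r$. It involves the same function $g$, because $S_\delta$ and $\Delta$ are symmetric operators.

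Now use the identity
\begin{align*}
\int_t^T\bigl(f(u,0)-f(0,u)\bigr)\,du&=\int_0^T\bigl(f(T-r,r)-f((t-r)^+,r)\bigr)\,dr\\
&\quad-\int_0^T\bigl(f(s,T-s)-f(s,(t-s)^+)\bigr)\,ds .
\end{align*}
In both integrals on the right, $g$ is integrated over the strip $t\le s+r\le T$, so these contributions cancel. The first error term in \eqref{ds} contributes at most $h\Pp[\sigma\le a(T)]$. The second one is integrated over $r$ and over $v\in[0,\sqrt h]$. For $F\ge0$, we have $\int_0^1F(x-v)\,dv\le e^2e_{-2}(x)\la F,e_2\ra$. By independence, the contribution of this term is therefore at most
\[
4e^2\,\E[\la L_\sigma,e_{-2}\ra]\;\E[\tilde O^\delta_{\tilde\sigma}]\le4e^2K^2\eta .
\]
The errors in the variable $r$ are bounded in the same way, with $e_2$ and $e_{-2}$ interchanged. Finally, removing the killing changes each of $f(u,0)$ and $f(0,u)$ by at most $\Pp[\sigma\le a(T)]+\Pp[\tilde\sigma\le T]$. Dividing by $h^{3/2}$ gives the claim.
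\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For $y\in\cM^2$, $\tilde y\in\cC$ and $t>0$, define
\[
\Psi_\gamma(t,y,\tilde y)=\E_{\tilde y}[H(y,Y^\gamma_t)].
\]
This is continuous in $y$, since the dual process is continuous in space and decays faster than exponentially. Below, constants may depend on $t$ and on upper bounds for $\|y\|_{-1}$ and $\|\tilde y\|_1$.

We have $|H(y,\phi)-H(y,\phi')|\le C\la y_1+y_2,|\phi-\phi'|\ra$. Hence \eqref{mod} with $\lambda=1$ gives
\begin{equation}\label{shift}
|\Psi_\gamma(u,y,\tilde y^v)-\Psi_\gamma(t,y,\tilde y)|\le C(h+1/\gamma)^c\qquad\text{for }(u,v)\in[t,t+h]\times[0,\sqrt h].
\end{equation}

Take $\eta=2K^2/\tilde\gamma$ in Lemma \ref{Ldual} and let $\delta\downarrow0$. Almost surely,
\[
\tilde O^\delta_T\to\la\tilde\Lambda_T,e_2\ra/\tilde\gamma\le\tilde\Gamma_T^2/\tilde\gamma .
\]
By Lemma \ref{Lmom}, $\Pp[\tilde\Gamma_T\ge K]\le C/K$. Using \eqref{shift}, we conclude that every solution of $\mathrm{MP}(y)$ satisfies
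\begin{equation}\label{comp}
\begin{split}
\bigl|\operatorname{Av}\E[H(Y_u,\tilde y^v)]-\Psi_{\tilde\gamma}(t,y,\tilde y)\bigr|
&\le3\liminf_{\delta\downarrow0}\Pp\bigl[\Gamma_{a(T)}\ge K\text{ or }O^\delta_{a(T)}\ge2K^2/\tilde\gamma\bigr]\\
&\quad+C\Bigl(\frac1K+\frac{K^4}{\tilde\gamma h^{3/2}}+(h+1/\tilde\gamma)^c\Bigr).
\end{split}
\end{equation}

Apply this to $Y=Y^\gamma$, where $\gamma\ge\tilde\gamma$ and $y\in\cB^2$ is continuous. Then $O_T^\delta\to\la\Lambda_T,e_{-2}\ra/\gamma$, so the first term on the right is at most $C/K$. By \eqref{dual} and \eqref{shift}, the average on the left is within $C(h+1/\gamma)^c$ of $\Psi_\gamma(t,y,\tilde y)$. The choice $K=\tilde\gamma^{1/8}$, $h=\tilde\gamma^{-1/4}$ yields
\[
|\Psi_\gamma(t,y,\tilde y)-\Psi_{\tilde\gamma}(t,y,\tilde y)|\le C\tilde\gamma^{-c}\qquad\text{for }\gamma\ge\tilde\gamma .
\]
Approximating $y$ by $S_\delta y$ extends this to all $y\in\cM^2$. Thus $\Psi_\gamma$ converges to a limit $\Psi$ at rate $\gamma^{-c}$, uniformly on sets where $\|y\|_{-1}$ is bounded. In particular, $\Psi$ is continuous in $y$.

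Now let $y^\gamma\to y$. The laws of $Y^\gamma_t$ are tight in $\cM^2$ by Lemma \ref{Lmom}, and
\[
\E_{y^\gamma}[H(Y_t^\gamma,\tilde y)]=\Psi_\gamma(t,y^\gamma,\tilde y)\to\Psi(t,y,\tilde y).
\]
The functions $H(\cdot,\tilde y)$, $\tilde y\in\cC$, separate points, and they are closed under products and under complex conjugation. Hence they determine measures on $\cM^2$. It follows that the law of $Y^\gamma_t$ converges to a law $P_t(y,\cdot)$ with transform $\Psi(t,y,\cdot)$. The first moment bounds and the continuity of $\Psi$ show that $y\mapsto P_t(y,\cdot)$ is weakly continuous. Put $P_0(y,\cdot)=\delta_y$.

We have shown that $\E_{y^\gamma}[f(Y_t^\gamma)]\to P_tf(y)$ for all bounded continuous $f$ and all $y^\gamma\to y$. By the Markov property of $Y^\gamma$ and induction, the finite-dimensional distributions converge to those built from the kernels $P_t$. Since every $y\in\cM^2$ is a limit of elements of $\cB^2$, this also gives the Chapman--Kolmogorov equation. Both parts of the theorem follow. \qed

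\subsection{Proof of Theorem \ref{T2}}

For $\delta>0$, the map $S_\delta$ is continuous from $\cM$ to $C(\R)$ with locally uniform convergence. By \eqref{mod} and Fatou's lemma,
\[
\E[|S_\delta X_t(x)-S_{\delta'}X_t(x)|]\le C(\delta\vee\delta')^c\,e_1(x),\qquad\delta,\delta'\in(0,1].
\]
Put $X_t(x)=\limsup_nS_{2^{-n}}X_t(x)$, componentwise. Then $\E[|S_\delta X_t(x)-X_t(x)|]\le C\delta^ce_1(x)$. Hence $X_t(\cdot)$ is a density of $X_t$.

For fixed $\delta$, the functions $S_\delta Y^\gamma_{t_j}$ converge jointly in distribution. The errors $S_\delta Y_t^\gamma-Y_t^\gamma$ and $S_\delta X_t-X_t$ tend to zero in mean, both at a point and in $L^1_{\rm loc}$, when first $\gamma\to\infty$ and then $\delta\downarrow0$. By interpolation with Lemma \ref{Lmom} for an exponent in $(q,p^*)$, the same is true in $L^q_{\rm loc}$. Theorem 3.2 of \cite{Bi} now gives the convergence in (ii), and the moments converge by uniform integrability.

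The last assertion of Proposition \ref{Pmod} identifies the law of $X_t(x)$, which proves (i). For (iii), let $\gamma\to\infty$ in \eqref{dual}. On the right, use (ii) and the fact that
\[
\E_{\tilde y}\int_{|x|>R}|y|\,|Y^\gamma_t|\,dx=\int_{|x|>R}|y|\,|S_t\tilde y|\,dx
\]
is small for large $R$, uniformly in $\gamma$. \qed

\subsection{The case $\varrho=1$ (proof of Proposition \ref{P1})}

Here $Y_{1,t}-Y_{2,t}=f_t$. Thus $Y_t=(f_t^++U_t,f_t^-+U_t)$ with $U=Y_1\wedge Y_2$. The nonnegative martingale $\la Y_{1,s},S_{t-s}e_{-1}\ra$ has a starting point that does not depend on $\gamma$. Hence its quadratic variation is tight, and so is $\la\Lambda_t,e_{-2}\ra$. Since $\gamma U^2\le\gamma Y_1Y_2$, we get $\int_0^t\la U_s,e_{-2}\ra\,ds\to0$ in probability.

Let $\phi\ge0$ be continuous with compact support, and let $0<h<t$. The process
\[
n_s=\la Y_{1,s},S_{t-s}\phi\ra-\min_{t-h\le u\le t}\la f_u^+,S_{t-u}\phi\ra,\qquad t-h\le s\le t,
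\]
is a nonnegative martingale. It satisfies $\la U_t,\phi\ra\le n_t$ and $n_s\le C\la U_s,e_{-2}\ra+\omega(h)$, where $\omega(h)$ is deterministic and tends to $0$ with $h$. By Jensen's inequality,
\[
\E[\la U_t,\phi\ra\wedge1]\le\frac1h\int_{t-h}^t\E[n_s\wedge1]\,ds\le\E\Bigl[1\wedge\frac Ch\int_{t-h}^t\la U_s,e_{-2}\ra\,ds\Bigr]+\omega(h).
\]
Let $\gamma\to\infty$ and then $h\downarrow0$. \qed

\section{The martingale problem (proof of Theorem \ref{T3})}\label{S4}

\subsection{Uniqueness}

Let $y\in\cM^2$ be arbitrary, and let $(\theta,Z,L)$ be a segregated solution. Choose $\delta_n\downarrow0$ such that, almost surely, $O^{\delta_n}_s\to0$ for all $s$. We use segregation only in this form.

The first term on the right of \eqref{comp} is at most $3\Pp[\Gamma_{a(T)}\ge K]$. Let $\tilde\gamma\to\infty$, then $K\to\infty$, and then $h\downarrow0$. Since $Z\circ a$ is right continuous, we obtain
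\[
\E[H(Z_{a(t)},\tilde y)]=\Psi(t,y,\tilde y),\qquad t>0.
\]
Thus $Z_{a(t)}$ has law $P_t(y,\cdot)$.

Under a regular conditional distribution given the past up to $a(t)$, the process
\[
\bigl(\theta(a(t)+\cdot)-t,\ Z_{a(t)+\cdot},\ L_{a(t)+\cdot}-L_{a(t)}\bigr)
\]
solves $\mathrm{MP}(Z_{a(t)})$ and is segregated along the same sequence $\delta_n$. Hence $Z\circ a$ and $X$ have the same finite-dimensional distributions at positive times.

For atomless $y$, we construct below a segregated solution with $a(0)=0$. This shows that $P_t(y,\cdot)\to\delta_y$ as $t\downarrow0$. By right continuity, every segregated solution then has $Z_{a(0)}=y$, and the proof of Theorem \ref{T3} will be complete.

\subsection{Existence}

Let $y^\gamma\to y$, where $y^\gamma\in\cB^2$ and $y$ has no atoms. Put $w=1/\cosh$. Then $e_{-1}\le w\le2e_{-1}$, $|w''|\le w$ and $|(\sqrt w)''|\le\sqrt w$. Let $\theta^\gamma$ be the inverse of $a^\gamma(t)=t+\la\Lambda^\gamma_t,w\ra$, and put
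\[
Z^\gamma_s=Y^\gamma_{\theta^\gamma(s)},\qquad L^\gamma_s=\Lambda^\gamma_{\theta^\gamma(s)}.
\]
For $\mu\in\cM^2$, we measure the common atoms by
\[
N(\mu)=\sum_xw(x)\,\mu_1(\{x\})\,\mu_2(\{x\}).
\]

\begin{lemma}\label{Llim}
As $\gamma\to\infty$, the processes $(\theta^\gamma,Z^\gamma,L^\gamma)$ are tight in the space of continuous paths. Every limit point $(\theta,Z,L)$ is a segregated solution of $\mathrm{MP}(y)$ for the usual augmentation of its natural filtration, and
\begin{equation}\label{clock}
\theta(s)+\la L_s,w\ra=s .
\end{equation}
For bounded stopping times $\sigma\le\sigma'$, the variables $N(Z_\sigma)$ and $N(Z_{\sigma'})$ are integrable and
\begin{equation}\label{Nineq}
\E[N(Z_{\sigma'})-N(Z_\sigma)]\ge\varrho\,\E[\la L_{\sigma'}-L_\sigma,w\ra].
\end{equation}
Equality holds if $\theta(\sigma')=\theta(\sigma)$ almost surely.
\end{lemma}

\begin{proof}
The processes $(\theta^\gamma,Z^\gamma,L^\gamma)$ solve $\mathrm{MP}(y^\gamma)$ and satisfy \eqref{clock}. Testing with $\sqrt w$, and using the Burkholder--Davis--Gundy and Gronwall inequalities, we get
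\begin{equation}\label{allmom}
\limsup_{\gamma\to\infty}\E\Bigl[\sup_{u\le s}\|Z^\gamma_u\|_{-1/2}^k\Bigr]<\infty\qquad\text{for all }k,s.
\end{equation}
Since $\theta^\gamma(s)\le s$, Lemma \ref{Lmom} gives compact containment. For $\phi\in C_c^2$, the processes $\theta^\gamma$, $\la L^\gamma,\phi\ra$ and $[M^\gamma_i(\phi)]$ are uniformly Lipschitz by \eqref{clock}. The drift of $\la Z^\gamma_i,\phi\ra$ is controlled by \eqref{allmom}. Tightness follows from Jakubowski's criterion \cite{Ja}. The martingale relations pass to the limit by \eqref{allmom}. Also, $\theta(\infty)=\infty$, since $a^\gamma(t)$ is tight for each $t$.

For $0<\eps\le1$, let
\[
K^\eps(\xi,\zeta)=w\bigl(\tfrac{\xi+\zeta}2\bigr)e^{-|\xi-\zeta|/\eps},\qquad
G^\eps=\Bigl(\eps^{-2}+\frac{w''}{4w}\bigl(\tfrac{\xi+\zeta}2\bigr)\Bigr)K^\eps\ge\frac{K^\eps}{2\eps^2}.
\]
We have $K^\eps\le2e_{-1/2}(\xi)e_{-1/2}(\zeta)$ and
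\[
\tfrac12(\partial_\xi^2+\partial_\zeta^2)K^\eps=G^\eps-\tfrac2\eps\,w(\xi)\,\delta_0(\xi-\zeta).
\]
Put $N^\eps_s=\la Z_{1,s}\otimes Z_{2,s},K^\eps\ra$. Apply Lemma \ref{Lito}, change time and let $\gamma\to\infty$. The term $2(\eps\gamma)^{-1}\la L^\gamma_s,w\ra$ disappears. By \eqref{allmom}, we find that
\begin{equation}\label{Nmart}
N_s^\eps-\varrho\la L_s,w\ra-\int_0^s\la Z_{1,u}\otimes Z_{2,u},G^\eps\ra\,d\theta(u)
\end{equation}
is a martingale. As $\eps\downarrow0$, we have $N_s^\eps\downarrow N(Z_s)$. Optional stopping and dominated convergence give \eqref{Nineq}, including the case of equality.

Taking expectations in \eqref{Nmart} also shows that $\E\int_0^sN_u^\eps\,d\theta(u)\le C\eps^2$, where $C$ depends on $s$. Finally,
\[
\int p_\delta(x-\xi)\,p_\delta(x-\zeta)\,e_{-2}(x)\,dx\le C\delta^{-1/2}K^{\sqrt\delta}(\xi,\zeta).
\]
Therefore $\E[O^\delta_s]\le C\sqrt\delta$, and the solution is segregated.
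\end{proof}

For the rest of this section and in Section \ref{S5}, we fix such a limit point. Put
\[
\underline s=\min\{u:\theta(u)=\theta(s)\},\qquad\overline s=\max\{u:\theta(u)=\theta(s)\}.
\]
If $\underline s<\overline s$, we call $[\underline s,\overline s]$ a \emph{flat interval}. If $\sigma$ is a stopping time, then so is $\overline\sigma$.

\begin{lemma}\label{Lflat}
Let $\sigma$ be a bounded stopping time. Almost surely, $\overline\sigma=\sigma$ on $\{N(Z_\sigma)=0\}$, and $Z_{\overline\sigma}$ has an atom on $\{N(Z_\sigma)>0\}$.
\end{lemma}

\begin{proof}
On $[\sigma,\overline\sigma]$, the increments of $\la Z_i,\phi\ra$ are those of $M_i(\phi)$. By bounded pointwise approximation, this extends to $\phi=\ind_J$, where $J$ is a bounded interval or an $\cF_\sigma$-measurable point. Thus $u\mapsto Z_{(\sigma+u)\wedge\overline\sigma}(J)$ is a quadrant martingale whose clock is the increment of $L(J)$. If $J$ is a common atom of $Z_\sigma$, this martingale never reaches the origin, because $B$ does not hit points. This proves the second claim.

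Fix $q\in(1,p^*\wedge2)$ and $\alpha\le q-1$ as in Lemma \ref{Lq}. Split $J_0=[-R,R)$ into $n$ equal intervals $J$. Since $t\mapsto t^{q/2}$ is subadditive and $q-\alpha\ge1$, we obtain
\[
\E\bigl[(L_{\overline\sigma}-L_\sigma)(J_0)^{q/2}\bigm|\cF_\sigma\bigr]\le C\max_J\bigl(Z_{1,\sigma}(J)\wedge Z_{2,\sigma}(J)\bigr)^\alpha\,|Z_\sigma(J_0)|^{q-\alpha}.
\]
If there is no common atom, the maximum tends to zero as $n\to\infty$. Then $L_{\overline\sigma}=L_\sigma$, and \eqref{clock} gives $\overline\sigma=\sigma$.
\end{proof}

For $\sigma=0$, the lemma gives $a(0)=0$. This completes the proof of Theorem \ref{T3}. \qed

\section{Continuity and jumps (proof of Theorem \ref{T4})}\label{S5}

We may now take $X_t=Z_{a(t)}$. If $a(t)=s$ and $t>0$, then $X_{t-}=Z_{\underline s}$. We first show that every flat interval starts without atoms. Then we count the flat intervals according to the size that their atoms reach.

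\subsection{The growth of atoms}

For a pair $\mu$ of signed measures, define the seminorm
\[
|\mu|_*=\Bigl(\sum_{i=1}^2\sum_xw(x)\,\mu_i(\{x\})^2\Bigr)^{1/2}.
\]
Note that $N(\mu)\le|\mu|_*^2$ for $\mu\in\cM^2$.

\begin{lemma}\label{Latom}
Let $\sigma$ be a bounded stopping time, and put $U^\sigma_s=Z_s-S_{\theta(s)-\theta(\sigma)}Z_\sigma$ for $s\ge\sigma$. With an absolute constant $C$,
\begin{equation}\label{four}
\E\Bigl[\sup_{\sigma\le s\le\sigma+h}|U_s^\sigma|_*^4\Bigr]\le Ch^2\qquad\text{for }h\le1 .
\end{equation}
If $\sigma'$ is a bounded stopping time with $\sigma\le\sigma'\le\overline\sigma$, then
\begin{equation}\label{two}
\E[|Z_{\sigma'}-Z_\sigma|_*^2]\le C\,\E[\sigma'-\sigma].
\end{equation}
\end{lemma}

\begin{proof}
For $0<\eps\le1$, let $f_i=S_\eps U_i^\sigma$ and
\[
V^\eps=\sqrt{4\pi\eps}\,\sum_i\int f_i^2w\,dx=\sum_i\la U_i^\sigma\otimes U_i^\sigma,k_\eps\ra,\qquad
k_\eps(\xi,\zeta)=e^{-(\xi-\zeta)^2/4\eps}\,S_{\eps/2}w\bigl(\tfrac{\xi+\zeta}2\bigr).
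\]
The kernel $k_\eps$ is positive semidefinite and bounded by $C\sqrt{w(\xi)w(\zeta)}$. It tends to $w(\xi)\ind_{\{\xi=\zeta\}}$ as $\eps\downarrow0$. Hence $V^\eps_s\to|U^\sigma_s|_*^2$ for every $s$.

We have $df_i(x)=\frac12f_i''(x)\,d\theta+dM_i(p_\eps(x-\cdot))$ and
\[
\int f_if_i''w\,dx=-\int(f_i')^2w\,dx+\frac12\int f_i^2w''\,dx\le\frac12\int f_i^2w\,dx .
\]
It\^o's formula and \eqref{clock} give
\[
dV^\eps\le\tfrac12V^\eps\,d\theta+C\,ds+dn,\qquad V^\eps_\sigma=0,
\]
where $n$ is a local martingale. Its integrand with respect to $M_i$ is $2\int k_\eps(\xi,\zeta)U_i^\sigma(d\zeta)$. By the Cauchy--Schwarz inequality, the square of this is at most $Cw(\xi)V^\eps$. Hence $d[n]\le CV^\eps ds$.

After localization, Gronwall's lemma and Doob's inequality show that $\beta=\E[\sup_{[\sigma,\sigma+h]}(V^\eps)^2]$ satisfies $\beta\le Ch^2+Ch\sqrt\beta$. Thus $\beta\le Ch^2$. On $[\sigma,\overline\sigma]$, we have $d\theta=0$, so $\E[V^\eps_{\sigma'}]\le C\E[\sigma'-\sigma]$. Both claims follow by Fatou's lemma.
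\end{proof}

\begin{lemma}\label{Lpath}
Almost surely, the following hold.
\begin{enumerate}
\item[(i)] If $s=\underline s$, then $Z_s$ has no atoms.
\item[(ii)] The function $|Z|_*$ is continuous on every flat interval.
\item[(iii)] For each $\eta>0$, every bounded set meets only finitely many flat intervals on which $|Z|_*$ reaches $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s_*$, and let
\[
\Omega_n=\max_{0\le j\le2^ns_*}\ \sup_{j2^{-n}\le s\le(j+2)2^{-n}}|U_s^{j2^{-n}}|_* .
\]
By \eqref{four}, $\E[\Omega_n^4]\le C2^{-n}$. Hence $\Omega_n\to0$ almost surely. We claim that
\begin{equation}\label{young}
|Z_s|_*\le\Omega_n\qquad\text{if }s\le s_*\text{ and }s-\underline s<2^{-n}.
\end{equation}
If $s\ge2^{-n}$, choose $j$ with $s\in[(j+1)2^{-n},(j+2)2^{-n}]$. Then $\theta(j2^{-n})<\theta(s)$, so $Z_s-U_s^{j2^{-n}}$ has a density. If $s<2^{-n}$, take $j=0$ and use that $y$ has no atoms. This proves \eqref{young}.

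Parts (i) and (iii), and the continuity at left endpoints, follow from \eqref{young}. Now let $\underline s<s\le s_*$. For large $n$, there is $j$ with $\underline s\le j2^{-n}<s<(j+2)2^{-n}$. Then $|Z_{s'}-Z_s|_*\le2\Omega_n$ for all $s'$ close to $s$ in the same flat interval. This proves (ii).
\end{proof}

\subsection{Counting flat intervals}

For $k\ge1$, put $d^k_0=0$ and
\[
\sigma^k_j=\inf\{s>d^k_{j-1}:|Z_s|_*\ge2^{-k}\},\qquad d_j^k=\overline{\sigma_j^k},\qquad j\ge1.
\]
These are stopping times, since $|Z|_*$ is progressively measurable. By Lemma \ref{Lpath}, the finite $\sigma_j^k$ enumerate the flat intervals on which $|Z|_*$ reaches $2^{-k}$, and $|Z_{\sigma_j^k}|_*=2^{-k}$. Fix $s_*$ and put
\[
n_k=\sum_{j\ge1}\Pp[\sigma_j^k\le s_*].
\]
Let $\hat\sigma_j^{k+1}$ be the first time after $\sigma_j^{k+1}$ at which $|Z|_*$ reaches $2^{-k}$, or $d_j^{k+1}$ if that comes first. Every finite $\sigma_i^k$ is one of the times $\hat\sigma_j^{k+1}$.

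\begin{lemma}\label{Lcount}
We have $\sum_k4^{-k}n_k<\infty$.
\end{lemma}

\begin{proof}
Apply \eqref{two} to $\sigma_j^{k+1}\wedge s_*$ and $\hat\sigma_j^{k+1}\wedge s_*$. If $\hat\sigma_j^{k+1}=\sigma_i^k\le s_*$ for some $i$, then the increment of $Z$ has seminorm at least $2^{-k-1}$. Hence
\[
4^{-k-1}n_k\le C\sum_j\E\bigl[\hat\sigma_j^{k+1}\wedge s_*-\sigma_j^{k+1}\wedge s_*\bigr].
\]
The intervals $[\sigma_j^{k+1},\hat\sigma_j^{k+1})$ are disjoint for different pairs $(j,k)$. So the sum over $k$ is at most $Cs_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Along a subsequence, realize the convergence in Lemma \ref{Llim} almost surely. If $\theta$ has no flat interval at level $t$, then $a^\gamma(t)\to a(t)$ and $Y^\gamma_t=Z^\gamma_{a^\gamma(t)}\to X_t$. There are only countably many other levels, so we have convergence in the Meyer--Zheng topology. The law of the limit does not depend on the subsequence.

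By Lemma \ref{Lpath}(i), $X_{t-}$ never has atoms. If there is no flat interval at level $t$, then $X_t=X_{t-}$. If there is one, it contains a rational $s<\overline s$. By Lemma \ref{Lflat}, $N(Z_s)>0$, and so $X_t=Z_{\overline s}$ has an atom. Thus jumps of $X$, times with atoms, and flat intervals correspond to each other.

\smallskip
(i) Let $\varrho\le0$, and put
\[
\mu_k=\sum_j\E\bigl[N(Z_{\sigma_j^k});\ \sigma_j^k\le s_*\bigr]\le4^{-k}n_k .
\]
The clock $\theta$ is constant between $\sigma_j^{k+1}\wedge s_*$ and $\hat\sigma_j^{k+1}\wedge s_*$. Hence equality holds in \eqref{Nineq} for these times, and the right side there is nonpositive. Summing over $j$, we get
\[
\mu_k\le\sum_j\E\bigl[N(Z_{\hat\sigma_j^{k+1}\wedge s_*});\ \sigma_j^{k+1}\le s_*\bigr]\le\mu_{k+1}.
\]
But $\mu_k\to0$ by Lemma \ref{Lcount}. Therefore $\mu_k=0$ for all $k$ and all $s_*$.

By Lemma \ref{Lflat}, a flat interval now ends as soon as $|Z|_*$ reaches $2^{-k-1}$. So $|Z|_*$ never reaches $2^{-k}$. As $k$ is arbitrary, there are no atoms, and hence no flat intervals. Thus $\theta$ is strictly increasing. Consequently, $a^\gamma\to a$ and $Y^\gamma\to X$ locally uniformly. The process $(t,X_t,L_{a(t)})$ is a segregated solution of $\mathrm{MP}(y)$.

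\smallskip
(ii) Let $\varrho>0$, and apply \eqref{Nineq} to $d_j^k\wedge s_*$ and $\sigma_{j+1}^k\wedge s_*$. On $\{d_j^k<s_*\}$, we have $N(Z_{\sigma_{j+1}^k\wedge s_*})\le4^{-k}$. On the complement, the two times coincide. Put $F_k=\bigcup_{j\ge1}(\sigma_j^k,d_j^k]$. Summing over $j\ge0$ gives
\begin{equation}\label{carried}
\varrho\,\E\Bigl[\int_0^{s_*}\ind_{\{s\notin F_k\}}\,d\la L_s,w\ra\Bigr]\le4^{-k}(1+n_k)\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}
Thus $L$ grows only on flat intervals.

Let $M=M_i(\phi)$ and $M^k=\int\ind_{F_k}\,dM$. Up to a constant, the martingale in the theorem is $M\circ a$. By Lemma \ref{Lmom} and Fatou's lemma, $\E[\la L_{a(t)},w\ra^{1/2}]<\infty$. Hence $M\circ a$ and $M^k\circ a$ are martingales. By \eqref{carried}, dominated convergence and Davis's inequality,
\[
\E\Bigl[\sup_{s\le a(t)}|M_s-M_s^k|\Bigr]\to0 .
\]
Each $M^k\circ a$ is piecewise constant by Lemma \ref{Lpath}(iii). So the continuous martingale part of $M\circ a$ equals that of $(M-M^k)\circ a$ for every $k$. Another use of Davis's inequality shows that it vanishes.

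Finally, assume that $y_1\ne0$ and $y_2\ne0$, and fix $t>0$. On $\{L_{a(t)}=0\}$, the process $X$ solves the heat equation up to time $t$. Then both components of $X_t=S_ty$ are positive everywhere. By Theorem \ref{T2}(i), this event has probability zero. Hence there is almost surely a flat interval in $[0,a(t)]$. Its level is positive, since $a(0)=0$. So $X$ jumps in $(0,t]$. A $J_1$-limit of continuous processes would be continuous, which proves the last assertion.
\end{proof}

\section{Clusters and the interface (proofs of Corollary \ref{C} and Theorem \ref{T5})}\label{S6}

\begin{proof}[Proof of Corollary \ref{C}]
Both initial states are invariant under dilations, so the convergence follows from \eqref{scaling}. It also follows that $(X_{Tt}(\sqrt T\,\cdot))_{t\ge0}$ has the same law as $X$. For $y\equiv z$, the marginals are given by Theorem \ref{T2}(i). The continuity in $L^1(\Pp)$ follows from \eqref{mod} and Theorem \ref{T2}(ii). By scaling, $R^{-1}\int_0^RX_t(x)\,dx$ has the law of $X_{t/R^2}([0,1])$. This tends to $z$, since $X$ is right continuous at time $0$.
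\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $B$ does not hit points, $Q_z(\{0\})=0$ for $z\ne0$. By Theorem \ref{T2}(i) and Fubini's theorem, for each $t>0$, almost surely,
\begin{equation}\label{one}
X_t(x)\in E\setminus\{0\}\qquad\text{for almost every }x .
\end{equation}

\smallskip
(i) We adapt the argument by which Klenke and Mytnik showed that the origin is polar for one colony (\cite{KM1}, Theorem 1.7). It rests on the theorem of Le Gall and Meyre \cite{LM}: almost surely, there are no $s\ge0$ and $\eps>0$ such that a standard planar Brownian motion stays, during $[s,s+\eps]$, in a closed cone of angle $\pi/2$ whose vertex is its position at time $s$. By time reversal, the same holds for the intervals $[s-\eps,s]$. For $\varrho\le0$, the map \eqref{lin} takes the quadrant to a cone of angle at most $\pi/2$. Hence, almost surely,
\begin{equation}\label{cone}
\text{there is no $s>0$ such that }B_u-B_s\in[0,\infty)^2\text{ for all }u\le s .
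\end{equation}

Let $\phi$ be a translate and dilate of $((1-x^2)^+)^3$. There is $\kappa$ such that $\frac12\phi''+\kappa\phi\ge0$. Fix $t_0>0$. By Theorem \ref{T4}(i), we can write
\[
e^{\kappa t}\la X_t,\phi\ra=B_{A_t}+J_t,\qquad t\ge t_0 .
\]
Here $B_0=0$, the clock $A$ is continuous and nondecreasing with $A_{t_0}=0$, and both coordinates of $J$ are nonnegative and nondecreasing. By \eqref{one}, $J_{t_0}\ne0$.

Suppose that $\la X_t,\phi\ra=0$ for some $t\ge t_0$. Then $B_{A_t}=-J_t\ne0$, so $A_t>0$. For $t_0\le u\le t$, we have, coordinatewise,
\[
B_{A_u}\ge-J_u\ge-J_t=B_{A_t}.
\]
This contradicts \eqref{cone}. Taking countably many $\phi$ and $t_0$ proves (i).

\smallskip
(ii) Approximate $y$ by
\[
y^\gamma=\bigl(\ind_{(-\infty,0]}S_{1/\gamma}y_1,\ \ind_{[0,\infty)}S_{1/\gamma}y_2\bigr).
\]
Then $D_0^+=0$. With $T=t+1$, $r=1$ and $x=0$, inequality \eqref{leng} shows that $D_t^+\to0$ in probability. As $D_t^+$ is a continuous function on $\cM^2$, the measure $X_{1,t}\otimes X_{2,t}$ does not charge $\{\xi>\zeta\}$. That is, $I_t^1\le I_t^2$ almost surely.

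On $\cM$, the map $\mu\mapsto\sup\supp\mu$ is lower semicontinuous and $\mu\mapsto\inf\supp\mu$ is upper semicontinuous. By right continuity of $X$, the inequality therefore holds for all $t$ simultaneously. For fixed $t>0$, \eqref{one} gives $I_t^1=I_t^2$. It also gives
\[
\Pp[I_t<x]=\Pp[X_{2,t}(x)>0]=Q_{S_ty(x)}(\{z:z_2>0\})\qquad\text{for almost every }x .
\]
The argument is a harmonic function on the image cone of \eqref{lin}, so the last expression equals the right side of \eqref{law}. That side is continuous in $x$, and $\Pp[I_t<x]$ is monotone. Hence \eqref{law} holds for all $x$.

\smallskip
(iii) By (i) and (ii), almost surely $I^1_t=I^2_t$ for all $t>0$. Since $X$ is continuous, $I^1$ is lower semicontinuous and $I^2$ is upper semicontinuous in $t$. Thus $I$ is continuous. For the Heaviside state, this includes $t=0$, where $I_0^1=I_0^2=0$.

If $|I_t|=\infty$, then one type has zero mass at time $t$. As $e^{-t/2}\la X_{i,t},w\ra$ is a nonnegative continuous supermartingale, that type has zero mass at all later times. For the Heaviside state, \eqref{law} shows that $I$ is finite at all integer times, so this cannot happen.
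\end{proof}

\end{document}
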